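# The exact PPT entanglement cost of quantum channels: one single-letter formula for parallel and adaptive simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exact entanglement cost of a bipartite state under operations with positive partial transpose (PPT) was recently shown to be the value of one finite semidefinite program. We extend this formula from states to all finite-dimensional channels whose input is held by one party. It remains valid when each use must be answered before the next input is chosen, so adaptive and parallel simulation have the same cost. This settles a problem reopened by the non-additivity of the $\kappa$-entanglement. The proof rests on a universal catalyst, depending only on the dimension and on the precision of the rate, with which a *single* use of any such channel, or a single copy of any state, is produced exactly at the asymptotic price. The condition on the input cannot be dropped: with quantum inputs on both sides, the cost is not even additive.

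---

***Introduction.***—Two distant laboratories can imitate any quantum channel $\mathcal N$ between them if they share enough entanglement. The least number of ebits per use that suffices is the entanglement cost of $\mathcal N$. Under local operations and classical communication (LOCC), and with vanishing error, it equals [1]

$$
\lim_{n\to\infty}\frac1n\max_\psi E_f\big((\mathrm{id}\otimes\mathcal N^{\otimes n})(\psi)\big),\tag{1}
$$

where $E_f$ is the entanglement of formation. Besides being regularised, this expression only covers *parallel* simulation, in which all inputs arrive together. The user of a real channel may process one output before choosing the next input. The resulting *sequential* cost [2] has been determined for special families, most recently for qubit channels [3].

A more tractable model allows all PPT operations [4] and demands zero error. For states, Audenaert, Plenio and Eisert [5] found that the exact PPT cost $E(\rho)$ often equals the logarithmic negativity $E_N(\rho)$. Wang and Wilde [6] identified it with the regularisation of their $\kappa$-entanglement $E_\kappa$, and Lami, Mele and Regula [7] expressed it as the limit of a hierarchy of semidefinite programs. Mele, Sen and Lami [8] then proved that a finite level of this hierarchy is exact. The level must grow with the dimension [9], and level two suffices for two qutrits [10].

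For point-to-point channels, Ref. [6] stated that the parallel and sequential costs both equal a channel version of $E_\kappa$. A similar formula was proposed for bipartite channels [11]. These claims imply that $E_\kappa$ is additive on states, which is false [7, 12]. The protocols of Ref. [6] still give upper bounds, but to our knowledge no formula has since been available for either cost, and their equality has been open. We resolve both questions.

All systems are finite-dimensional and logarithms are in base two. A bipartite channel $\mathcal N:AB\to A'B'$ has Choi operator $J$, normalised by $\mathcal N(X)=\operatorname{Tr}_{AB}[(X^{\mathsf T}\otimes\mathbb 1)J]$. Let $\Gamma$ be the transposition of all of Bob's systems. The channel is PPT if $J^\Gamma\ge0$, or equivalently if $\Gamma\circ\mathcal N\circ\Gamma$ is a channel. We call $\mathcal N$ *one-sided* if $B$ is trivial. This includes all point-to-point channels ($A'$ trivial) and all states ($A$ trivial).

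Write $\Phi_K$ for the maximally entangled state of Schmidt rank $K$, so that $\Phi_K^\Gamma=F/K$ with $F$ the swap. We consider three costs.

- **Parallel.** One PPT channel consumes $\Phi_K$ and implements $\mathcal N^{\otimes n}$ exactly. The cost $E^{\rm par}(\mathcal N)$ is $\limsup_n\frac1n\log K$ for the least such $K$.
- **Sequential** [2, 6]. There are $n$ PPT channels, linked by a bipartite memory that starts in $\Phi_K$. The $i$th receives the $i$th input and returns the $i$th output. They must act exactly as $n$ uses of $\mathcal N$ against every adaptive user. The same limit defines $E^{\rm seq}(\mathcal N)$. Supplying all inputs at once shows that $E^{\rm par}\le E^{\rm seq}$.
- **One-shot catalytic.** The cost $E^{\rm cat}(\mathcal N)$ is the infimum of $\log(K/K')$ over bipartite states $\omega$ and PPT channels $\mathcal P$ such that

$$
\mathcal P(X\otimes\omega\otimes\Phi_K)=\mathcal N(X)\otimes\omega\otimes\Phi_{K'}\qquad\text{for all }X.\tag{2}
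$$

A *chain* of length $L$ is a sequence of positive semidefinite operators $S_0,\dots,S_L$ with

$$
-S_{j+1}\le S_j^\Gamma\le S_{j+1}\qquad(0\le j<L).\tag{3}
$$

It is *closed* if also $S_L^\Gamma\ge0$. The semidefinite program in our formula is

$$
\chi_p(\mathcal N):=\min\big\{\|\operatorname{Tr}_{A'B'}S_{p+1}\|_\infty:\ S_0=J,S_1,\dots,S_{p+1}\text{ is a chain}\big\}.\tag{4}
$$

For a state it is the program $\chi_p(\rho)$ of Refs. [7, 8], with the variables renumbered.

We use two known results about states. First, $E$ is additive, does not increase under PPT channels, and satisfies $E(\Phi_K)=\log K$ [7]. Second, by Theorem 1 of Ref. [8] and the last step of its proof, a state of total dimension $D$ satisfies

$$
E(\rho)=\log\chi_p(\rho)\qquad\text{for all }p\ge\lfloor D/2\rfloor,\tag{5}
$$

and at these levels the minimum in (4) is attained by a closed chain.

***Single-letter formula.***—Our main result contains (5) as the case of a trivial input.

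**Theorem 1 (Exact PPT cost of a channel).** *Let $\mathcal N:A\to A'B'$ be any channel, $D=d_Ad_{A'}d_{B'}$ and $p_*=\lfloor D/2\rfloor$. Then*

$$
E^{\rm seq}(\mathcal N)=E^{\rm par}(\mathcal N)=E^{\rm cat}(\mathcal N)=\log\chi_{p_*}(\mathcal N).\tag{6}
$$

*This number is also the supremum of $E$ over the states that one use of $\mathcal N$ can create from an input prepared by Alice. For every $\varepsilon>0$, a single catalyst attains $E^{\rm cat}$ within $\varepsilon$ for all such channels of total dimension at most $D$.*

Two elementary properties of chains explain where the difficulty lies. First, for Hermitian operators,

$$
\pm X\le Y,\quad \pm X'\le Y'\quad\Longrightarrow\quad \pm X\otimes X'\le Y\otimes Y'.\tag{7}
$$

Indeed, $2(Y\otimes Y'\pm X\otimes X')=(Y+X)\otimes(Y'\pm X')+(Y-X)\otimes(Y'\mp X')$. Termwise tensor products of closed chains are therefore closed chains.

Second, for a closed chain the alternating sum

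$$
\sum_{j=0}^L\Gamma^j(S_j)=S_0+(S_1^\Gamma+S_2)+(S_3^\Gamma+S_4)+\cdots\tag{8}
$$

is positive, and so is its partial transpose $(S_0^\Gamma+S_1)+(S_2^\Gamma+S_3)+\cdots$. An unpaired last term is $S_L^\Gamma\ge0$. Both observations have been used for states [7, 9].

Turning the sum (8) into a simulator wastes a factor of about $L$ in Schmidt rank, because its terms add up. In parallel simulation one can apply (8) to $S_j^{\otimes n}$ and pay this factor only once. A sequential simulator cannot wait for $n$ inputs, so the same method pays it at every use. The standard catalyst that converts a many-copy protocol into a one-shot protocol [13] does not help either. It stores outputs made in advance, whereas the output of a channel cannot precede its input.

We instead attach to each term of (8) a label that a memory can read and rewrite. If the labels are nearly orthogonal, the terms no longer add up. To keep the simulator PPT, the labels must themselves form a chain. The next lemma provides them.

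**Lemma 2 (Ladders).** *For every $L\ge0$ and $\varepsilon>0$ there is a chain $Q_0,\dots,Q_L$ of real matrices with the following properties. The operator $Q_0$ is a nonzero projector, $Q_L$ is diagonal in the product basis, and the numbers $w_j:=\operatorname{Tr}Q_j/\operatorname{Tr}Q_0$ satisfy*

$$
w_j\le\varepsilon w_{j+1}\quad(0\le j<L),\qquad\quad \sum_{j=0}^Lw_jQ_j\le(1+\varepsilon)\mathbb 1.\tag{9}
$$

We call such a chain an $(L,\varepsilon)$-ladder. It is closed because $Q_L^\Gamma=Q_L$, and $w_j\ge1$ because traces do not decrease along a chain.

*Proof.* We use induction on $L$, keeping all local dimensions powers of two. For $L=0$, take $Q_0=1$ on a one-dimensional space.

For the inductive step, choose $\delta>0$ with $\delta^2<\varepsilon$ and $(1+\delta)^2<1+\varepsilon$. Take an $(L,\delta)$-ladder on a space $\mathcal H$ of dimension $s$, and put $t:=\operatorname{Tr}Q_0$. We construct a new projector whose partial transpose consists, up to a small remainder, of pairs of copies of $Q_0$.

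Let $U_g$, for $1\le g\le s^2$, be the tensor products of the real Pauli matrices $\mathbb 1,\sigma_x,\sigma_z,\sigma_x\sigma_z$ on the qubits of $\mathcal H$. They are local signed permutation matrices, so conjugation by them commutes with $\Gamma$ and preserves diagonal matrices. Thus $Q_{j,g}:=U_gQ_jU_g^{\mathsf T}$ is an $(L,\delta)$-ladder for each $g$. Since $\sum_gU_gXU_g^{\mathsf T}=s\operatorname{Tr}[X]\mathbb 1$ and $\|Q_0^\Gamma\|_2^2=t$, we have

$$
\sum_g\big(Q_{0,g}^\Gamma\big)^2=st\,\mathbb 1.\tag{10}
$$

We also need an operator from the theory of bound entangled key [14]. Let $r$ be a power of two, and let $h$ be the symmetric $r\times r$ Sylvester–Hadamard matrix, with entries $\pm1$. On $\mathbb C^r\otimes\mathbb C^r$, set

$$
V:=\sum_{x,y}h_{xy}|xy\rangle\langle yx|,\qquad \Delta:=\sum_x|xx\rangle\langle xx|.
$$

Then $V=V^\dagger$ and $V^2=\mathbb 1$. Moreover $V^\Gamma=\sum_{x,y}h_{xy}|xx\rangle\langle yy|$, so $|V^\Gamma|=\sqrt r\,\Delta$.

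*The new chain.* Take $N$ copies of $\mathcal H\otimes\mathbb C^r\otimes\mathbb C^r$, with $N$ a power of two, and write $(X)_c$ for $X$ acting on copy $c$. Give each party a further register whose basis is labelled by the $Ns^2$ pairs $(c,g)$. Below, $a=(c,g)$ and $b=(c',g')$. Define $G_a:=(Q_{0,g}^\Gamma\otimes V)_c$ and

$$
Q_0':=\frac1{Nst}\sum_{a,b}|aa\rangle\langle bb|\otimes G_aG_b.\tag{11}
$$

This has the block structure of a private state [15]. By (10), $\sum_aG_a^2=Nst\,\mathbb 1$, so $R:=(Nst)^{-1/2}\sum_a|aa\rangle\otimes G_a$ is an isometry. Hence $Q_0'=RR^\dagger$ is a projector, of rank $(sr^2)^N$.

Let $\Theta:=\sum_{a,b:\,c=c'}|ab\rangle\langle ab|\otimes\mathbb 1$, and note that $Q_0'\le\Theta$. For $0\le j\le L$, set

$$
Q'_{j+1}:=\frac r{Nst}\sum_{a,b:\,c\ne c'}|ab\rangle\langle ab|\otimes(Q_{j,g}\otimes\Delta)_c\,(Q_{j,g'}\otimes\Delta)_{c'}\;+\;\frac\Theta{Ns}.\tag{12}
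$$

These matrices are real and positive, and $Q'_{L+1}$ is diagonal. The projectors $|ab\rangle\langle ab|$, $\Delta$ and $\Theta$ are fixed by $\Gamma$, so (7) gives $\pm(Q'_{j+1})^\Gamma\le Q'_{j+2}$ for $0\le j<L$.

For the first link of the chain, we have

$$
(Q_0')^\Gamma=\frac1{Nst}\sum_{a,b}|ab\rangle\langle ba|\otimes(G_aG_b)^\Gamma .
$$

This operator commutes with $\Theta$, and we bound its two parts separately.

If $c\ne c'$, then $(G_aG_b)^\Gamma=(Q_{0,g}\otimes V^\Gamma)_c(Q_{0,g'}\otimes V^\Gamma)_{c'}$, which is Hermitian and symmetric in $a,b$. The part outside $\Theta$ therefore has absolute value equal to the first term of (12) at $j=0$.

If $c=c'$, the two factors $V$ cancel, and

$$
\|(G_aG_b)^\Gamma\|_\infty\le\|Q_{0,g}^\Gamma Q_{0,g'}^\Gamma\|_2\le t .
$$

Each block row and each block column contains at most one nonzero block, so the part inside $\Theta$ has norm at most $1/(Ns)$. Together these bounds give $\pm(Q_0')^\Gamma\le Q_1'$.

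*The two inequalities.* There are $N(N-1)s^4$ pairs $(a,b)$ with $c\ne c'$ and $Ns^4$ pairs with $c=c'$. Using $\operatorname{Tr}\Delta=r$, we obtain

$$
w'_{j+1}:=\frac{\operatorname{Tr}Q'_{j+1}}{\operatorname{Tr}Q'_0}=\frac{(N-1)st}{r}\,w_j^2+s^3.\tag{13}
$$

As $N\to\infty$ at fixed $r$, we have $w_0'/w_1'\to0$ and $w'_{j+1}/w'_{j+2}\to w_j^2/w_{j+1}^2\le\delta^2<\varepsilon$. The first condition in (9) thus holds for large $N$.

The operator $\sum_{j=0}^{L+1}w_j'Q_j'$ also commutes with $\Theta$. By (13), its part inside $\Theta$ has norm at most

$$
1+\sum_{j=0}^L\frac{w'_{j+1}}{Ns}\le1+\frac tr\sum_{j=0}^Lw_j^2+\frac{(L+1)s^2}N.\tag{14}
$$

Outside $\Theta$ it is block diagonal in $(a,b)$, with coefficients $rw'_{j+1}/(Nst)\le(1+rs^2/N)\,w_j^2$. Adding positive cross terms gives

$$
\sum_jw_j^2\,Q_{j,g}\otimes Q_{j,g'}\le\Big(\sum_jw_jQ_{j,g}\Big)\otimes\Big(\sum_jw_jQ_{j,g'}\Big)\le(1+\delta)^2\mathbb 1 .
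$$

This part therefore has norm at most $(1+rs^2/N)(1+\delta)^2$. Choose $r>t\sum_jw_j^2/\varepsilon$, and then $N$ sufficiently large. Both norms are then below $1+\varepsilon$, so $Q_0',\dots,Q'_{L+1}$ is an $(L+1,\varepsilon)$-ladder. ∎

The protocol uses the ladder twice, as the effects that read the memory and as the operators written back into it. It applies to arbitrary bipartite channels. For a closed chain starting at $J$, put $M_j:=\operatorname{Tr}_{A'B'}S_j$ and define its *weight* by

$$
m:=\max_j\,\max\big\{\|M_j\|_\infty,\|M_j^\Gamma\|_\infty\big\}.
$$

Since $M_0=\mathbb 1$, we have $m\ge1$.

**Theorem 3 (Universal catalyst).** *For every $L\ge1$ and $\varepsilon>0$ there is a bipartite state $\omega$ with the following property. Let $\mathcal N$ be any bipartite channel whose Choi operator starts a closed chain of length $L$ and weight $m$. For all integers $K'\ge1$ and $K\ge(1+\varepsilon)mK'+3$, some PPT channel $\mathcal P$ satisfies (2).*

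*Proof.* Take an $(L,\delta)$-ladder with $\delta\le1/2$ and $(1+\delta)^2\le1+\varepsilon$. Put $\omega_j:=Q_j/\operatorname{Tr}Q_0$ and $\omega:=\omega_0$. Then $\operatorname{Tr}\omega_j=w_j$ and $\operatorname{Tr}[\omega Q_0]=1$.

For the incoming and outgoing ebits we use the test $\{\Phi_K,\mathbb 1-\Phi_K\}$, as in Refs. [5, 6]. Set

$$
e_0:=\Phi_K,\quad e_j:=\frac{\Gamma^j(\mathbb 1-\Phi_K)}{K-1},\qquad \phi_0:=\Phi_{K'},\quad\phi_j:=\frac{\mathbb 1}{K'}\qquad(1\le j\le L).
$$

Both sequences are closed chains; for the first, note that $e_1\ge\mathbb 1/K$. Also $\operatorname{Tr}\phi_j=K'$ for $j\ge1$. By (7) and (8), the operator

$$
Y:=\sum_{j=0}^L\Gamma^j\big(S_j\otimes Q_j\otimes e_j\otimes\omega_j\otimes\phi_j\big)\tag{15}
$$

satisfies $Y\ge0$ and $Y^\Gamma\ge0$. We regard it as a Choi operator in which $Q_j\otimes e_j$ acts on the incoming memory and $\omega_j\otimes\phi_j$ on the outgoing memory.

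We next complete $Y$ to a channel. Tracing over all outputs gives

$$
\operatorname{Tr}_{\rm out}Y=\mathbb 1\otimes Q_0\otimes\Phi_K+\frac{K'}{K-1}\,Z\otimes(\mathbb 1-\Phi_K),\qquad Z:=\sum_{j=1}^Lw_j\,\Gamma^j(M_j\otimes Q_j).\tag{16}
$$

Each term of $Z$ or $Z^\Gamma$ is either $w_jM_j\otimes Q_j\le m\,\mathbb 1\otimes w_jQ_j$ or the partial transpose of such a term. By (7) and (9),

$$
w_j(M_j\otimes Q_j)^\Gamma\le m\,\mathbb 1\otimes w_jQ_{j+1}\le\delta m\,\mathbb 1\otimes w_{j+1}Q_{j+1}\qquad(j<L).
$$

For $j=L$, the partial transpose is at most $m\,\mathbb 1\otimes w_LQ_L$, because $Q_L^\Gamma=Q_L$. Summing over $j$ shows that both $Z$ and $Z^\Gamma$ are at most

$$
(1+\delta)m\;\mathbb 1\otimes\sum_jw_jQ_j\le(1+\varepsilon)m\,\mathbb 1.\tag{17}
$$

The ladder has thus removed the factor $L$.

Put $H:=\mathbb 1-\frac{K'}{K-1}Z$. By (17) and the assumption on $K$, both $H$ and $H^\Gamma$ are at least $\frac2{K-1}\mathbb 1$. Consequently

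$$
C:=\mathbb 1-\operatorname{Tr}_{\rm out}Y=\mathbb 1\otimes(\mathbb 1-Q_0)\otimes\Phi_K+H\otimes(\mathbb 1-\Phi_K)\ge0.\tag{18}
$$

Its partial transpose is

$$
C^\Gamma=\mathbb 1\otimes(\mathbb 1-Q_0^\Gamma)\otimes\frac FK+H^\Gamma\otimes\Big(\mathbb 1-\frac FK\Big).
$$

The second term is at least $\frac2K\mathbb 1$. The first has norm at most $2/K$, since (9) gives $\|Q_0^\Gamma\|_\infty\le\|Q_1\|_\infty\le\delta(1+\delta)\le1$. Hence $C^\Gamma\ge0$.

Let $\pi$ be the maximally mixed state on all outputs. Then $Y+C\otimes\pi$ is the Choi operator of a PPT channel $\mathcal P$. We evaluate $\mathcal P$ on $X\otimes\omega\otimes\Phi_K$, noting that $\omega\otimes\Phi_K$ equals its own transpose.

The terms of (15) with $j\ge1$ contribute nothing, because $\Gamma^j(e_j)$ is orthogonal to $\Phi_K$. Neither does $C\otimes\pi$, by (18) and $\operatorname{Tr}[\omega(\mathbb 1-Q_0)]=0$. The term $j=0$ gives exactly $\mathcal N(X)\otimes\omega\otimes\Phi_{K'}$. ∎

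Letting $K'\to\infty$ and $\varepsilon\to0$ gives $E^{\rm cat}(\mathcal N)\le\log m$. To simulate $n$ sequential uses, put $\mu:=(1+\varepsilon)m$ and define

$$
K_n:=1,\qquad K_{i-1}:=\lceil\mu K_i\rceil+3 .
$$

Then $K_0\le(4n+1)\mu^n$. The parties first prepare $\omega$ by teleportation, at a cost independent of $n$. In round $i$ they apply Theorem 3 with $(K,K')=(K_{i-1},K_i)$.

Equation (2) is an identity of linear maps, so it also holds when the input is entangled with a system kept by the user. After every round the memory is in a fixed state, uncorrelated with everything else. The simulation is therefore exact against any adaptive strategy. Letting $n\to\infty$ and then $\varepsilon\to0$, we conclude that every closed chain starting at $J$ gives

$$
E^{\rm par}(\mathcal N)\le E^{\rm seq}(\mathcal N)\le\log m,\qquad E^{\rm cat}(\mathcal N)\le\log m.\tag{19}
$$

*Proof of Theorem 1.* It remains to find a closed chain whose weight matches a lower bound. Since $B$ is trivial, $M_j^\Gamma=M_j$, and the partial trace of (3) gives $M_j\le M_{j+1}$. The weight of a closed chain of length $p+1$ is therefore $\|M_{p+1}\|_\infty$.

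For a density matrix $\sigma$ on $A$, put $\rho_\sigma:=(\sqrt\sigma\otimes\mathbb 1)J(\sqrt\sigma\otimes\mathbb 1)$. This is a state on $AA':B'$, of total dimension $D$. Alice creates it by feeding half of $\sum_x\sqrt\sigma|x\rangle\otimes|x\rangle$ into $\mathcal N$.

We use the minimax reduction that Ref. [6] applies to $E_\kappa$. Let $\mathcal C$ be either the set of all chains of length $p+1$ starting at $J$, or the set of closed ones. Both sets are nonempty and convex. By Sion's theorem [16],

$$
\min_{\mathcal C}\|M_{p+1}\|_\infty=\max_\sigma f(\sigma),\qquad f(\sigma):=\inf_{\mathcal C}\operatorname{Tr}[\sigma M_{p+1}].\tag{20}
$$

The minimum exists because $\operatorname{Tr}S_j\le d_A\|M_{p+1}\|_\infty$ makes the sublevel sets compact. Since $f$ is concave and nonnegative, its maximum equals its supremum over invertible $\sigma$.

For invertible $\sigma$, conjugation by $\sqrt\sigma$ commutes with $\Gamma$. It maps the chains starting at $J$ bijectively onto those starting at $\rho_\sigma$, and it preserves closedness in both directions. Taking all chains in (20) therefore gives

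$$
\chi_p(\mathcal N)=\sup_{\sigma>0}\chi_p(\rho_\sigma)\qquad(p\ge0).\tag{21}
$$

For $p\ge p_*$, the result (5) shows that $f(\sigma)=2^{E(\rho_\sigma)}$ for both choices of $\mathcal C$. At every such $p$, there is thus a closed chain of length $p+1$ whose weight satisfies

$$
\log m=\sup_{\sigma>0}E(\rho_\sigma)=\log\chi_{p_*}(\mathcal N).\tag{22}
$$

By (19), all three costs are at most this number.

Conversely, let $\rho$ be any state created by one use of $\mathcal N$ on an input prepared by Alice, for instance $\rho_\sigma$. A parallel simulator prepares $\rho^{\otimes n}$ exactly, so $E^{\rm par}(\mathcal N)\ge E(\rho)$. A catalytic simulator converts $\omega\otimes\Phi_K$ into $\rho\otimes\omega\otimes\Phi_{K'}$, so additivity and monotonicity of $E$ give $\log(K/K')\ge E(\rho)$. With (22), this proves (6) and the statement about output states.

Finally, Theorem 3 with $L=\lfloor D/2\rfloor+1$ supplies one catalyst for all channels of total dimension at most $D$. ∎

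***Discussion.***—Theorem 1 gives the exact PPT cost of every point-to-point channel, and shows that an adaptive user cannot increase it. It also gives a computable lower bound on the exact LOCC cost in both scenarios. In the Supplemental Material we show that the cost is additive, even for channels running in opposite directions.

By (21), any level that is exact for states on $AA':B'$ is exact for $\mathcal N$. Level one therefore suffices for point-to-point channels with a qubit input or a qubit output [7], and level two for qutrit channels [10]. The general level $\lfloor D/2\rfloor$ is inherited from Ref. [8], and we have not lowered it.

The theorem also strengthens the result for states. The program of Ref. [8] describes a task on a single copy, with a catalyst that does not depend on the state. Unlike an embezzling state [17], the catalyst is returned exactly. It also ends up uncorrelated with the output, which matters because correlated catalysts can lower the exact cost [18]. Its dimension is enormous, as each step of Lemma 2 takes many copies of the previous system. For sequential simulation we accordingly claim only an overhead of $o(n)$ ebits.

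When both parties supply quantum inputs, the upper bound (19) still holds, but the formula does not. Proposition S2 shows that the cost is then non-additive, so no additive measure can take the place of the one proposed in Ref. [11]. A general formula for that case remains open.

---

# Supplemental Material

Section I proves additivity for channels that each have a single sender. Section II shows that additivity fails for joint inputs.

## I. Additivity in both directions

Theorem 1 also applies to a channel whose input is held by Bob, after exchanging the parties.

**Corollary S1 (Additivity).** *Suppose that each of $\mathcal N_1,\dots,\mathcal N_k$ has its input held by one party, not necessarily the same one. Then*

$$
E^{\rm par}\Big(\bigotimes_i\mathcal N_i\Big)=E^{\rm seq}\Big(\bigotimes_i\mathcal N_i\Big)=\sum_iE^{\rm par}(\mathcal N_i).
$$

*Proof.* Choose $p$ large enough for all the channels. By (22), each $\mathcal N_i$ has a closed chain of length $p+1$ and weight $2^{E^{\rm par}(\mathcal N_i)}$.

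If Bob holds the input, this chain is defined with the transposition on Alice's side. That map differs from $\Gamma$ by a full transposition, which preserves positivity and norms. Fully transposing the odd-numbered terms therefore gives a closed chain for $\Gamma$ of the same weight.

The termwise tensor product of these chains is closed, and its weight is at most the product of the weights. Equation (19) gives the upper bound.

For the lower bound, let each sender prepare an input locally, so that the outputs form a product state $\bigotimes_i\rho_i$. The parallel cost is at least $E(\bigotimes_i\rho_i)=\sum_iE(\rho_i)$. Optimising each input and applying Theorem 1 completes the proof. ∎

## II. Quantum inputs on both sides

Let $\mathcal W_d$ receive one $d$-dimensional system from each party, measure $\{(\mathbb 1\pm F)/2\}$, and give the outcome to Alice. Recall that $E_N(\rho)=\log\|\rho^\Gamma\|_1$.

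**Proposition S2 (Non-additivity).** *For every state $\rho$ of total dimension $D$ and every $d\ge2D$,*

$$
E^{\rm par}(\mathcal W_d\otimes\rho)=E^{\rm seq}(\mathcal W_d\otimes\rho)=\log d+E_N(\rho).\tag{S1}
$$

*In particular, $\mathcal W_d$ alone costs $\log d$, and both costs are strictly subadditive on this pair whenever $E_N(\rho)<E(\rho)$.*

*Proof.* The Choi operator of $\mathcal W_d$ is $J=\sum_\pm\frac12(\mathbb 1\pm F)\otimes|\pm\rangle\langle\pm|$. Since $F^\Gamma=d\Phi_d$,

$$
|J^\Gamma|=\frac{\mathbb 1+d\Phi_d}2\otimes|+\rangle\langle+|\;+\;\frac{\mathbb 1+(d-2)\Phi_d}2\otimes|-\rangle\langle-| .
$$

Its partial transpose lies between $0$ and $\mathbb 1$, so $(J,|J^\Gamma|,\mathbb 1)$ is a closed chain. So is $(\rho,|\rho^\Gamma|,\mathbb 1)$, because $\big\||\rho^\Gamma|^\Gamma\big\|_\infty\le\|\rho\|_2\le1$. Their tensor product has marginals

$$
M_0=\mathbb 1,\qquad M_1=\|\rho^\Gamma\|_1\big(\mathbb 1+(d-1)\Phi_d\big),\qquad M_2=2D\,\mathbb 1 .
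$$

Here $\|M_1^\Gamma\|_\infty\le2\|\rho^\Gamma\|_1$ and $2D\le d$, so the weight is $d\|\rho^\Gamma\|_1$. Equation (19) gives the upper bound.

The lower bound is the transposition argument of Holevo and Werner [19]. Put $\mathcal N:=\mathcal W_d\otimes\rho$, and suppose that a PPT channel $\mathcal P$ implements $\mathcal N^{\otimes n}$ using $\Phi_K$. Then

$$
(\Gamma\circ\mathcal N\circ\Gamma)^{\otimes n}\big(\Phi_d^{\otimes n}\big)=(\Gamma\circ\mathcal P\circ\Gamma)\big(\Phi_d^{\otimes n}\otimes F/K\big).
$$

The right-hand side has trace norm at most $\|F/K\|_1=K$, since $\Gamma\circ\mathcal P\circ\Gamma$ is a channel. The left-hand side is the $n$th tensor power of

$$
\Big(\tfrac{d+1}2|+\rangle\langle+|-\tfrac{d-1}2|-\rangle\langle-|\Big)\otimes\rho^\Gamma .
$$

Hence $K\ge(d\|\rho^\Gamma\|_1)^n$, which proves (S1). The case $D=1$ gives the cost of $\mathcal W_d$ alone. ∎

For an explicit example, take $d=18$ and the equal mixture of the two-qutrit states $(|01\rangle-|10\rangle)/\sqrt2$ and $(|02\rangle-|20\rangle)/\sqrt2$. This state has $E(\rho)=1$ and $E_N(\rho)=\log(1+1/\sqrt2)<1$ [20].

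The chain $(J,|J^\Gamma|,\mathbb 1,\mathbb 1,\dots)$ also shows that $\chi_p(\mathcal W_d)\le2$ for every $p\ge1$, while the cost of $\mathcal W_d$ is $\log d$. Without the hypothesis on the input, formula (6) can therefore fail by an arbitrarily large amount.
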